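\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bz}{\mathbf z}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\CX}{\overline{CX}^{[k+1]}}
\newcommand{\res}{\operatornamewithlimits{Res}}

\title[Curvilinear Hilbert schemes of many points]{Tautological integrals on curvilinear Hilbert schemes of arbitrarily many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

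\begin{document}

\begin{abstract}
B\'erczi's iterated residue formula for tautological integrals on the curvilinear Hilbert scheme of $k+1$ points on an $n$-fold contains a polynomial $Q_k$ which is known only for small $k$. We prove that for all $n$ and $k$ the iterated residue agrees with an explicit residue in one variable, coefficient by coefficient, up to a factor between $\exp(-Ck\min\{k,\sqrt{n\log(n+1)}\})$ and $1$. Consequently the Segre series of curvilinear Hilbert schemes converge in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective variety $X$ of dimension $n\ge1$ and a vector bundle $F$ on $X$ with Chern roots $\theta_1,\dots,\theta_r$. The curvilinear Hilbert scheme $\CX$ is the closure in $X^{[k+1]}$ of the locus of subschemes isomorphic to $\operatorname{Spec}\CC[t]/t^{k+1}$. It has dimension $n+(n-1)k$ and carries the tautological bundle $F^{[k+1]}$.

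Let $M$ be a polynomial of degree $n+(n-1)k$ in the Chern classes of $F^{[k+1]}$, where $c_i$ has degree $i$. By a theorem of Rennemo \cite{rennemo},
\[\int_{\CX}M=\int_X\cR_M\]
for a universal polynomial $\cR_M$ of degree $n$ in the Chern classes of $F$ and $X$. It is unique, because the Chern numbers of pairs $(X,F)$ satisfy no linear relations \cite{lp}. Write $M(z_1,\dots,z_k;\theta)$ for the value of $M$ on the formal Chern roots $\theta_j$ and $\theta_j+z_i$, and put $s_X(u)=(\sum c_i(X)u^i)^{-1}$.

\begin{theorem}[B\'erczi \cite{b}]\label{old}
Up to a sign fixed by the orientation convention,
\[\cR_M=\res_{\bz=\infty}\frac{Q_k(\bz)\prod_{i<j}(z_i-z_j)\,M(\bz;\theta)}{(z_1\cdots z_k)^n\prod_{i\le j,\ i+j\le l\le k}(z_i+z_j-z_l)}\prod_{i=1}^ks_X\Big(\frac1{z_i}\Big)\,d\bz,\]
where $Q_k$ is the multidegree of a certain Borel orbit closure.
\end{theorem}

This formula can be evaluated only when $Q_k$ is known, and the computations in \cite{bsz} cover $k\le6$. The purpose of this paper is to obtain a version with no unknown ingredient which applies to any number of points. We replace the iterated residue by a single residue along the line $z_i=iz$:
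\[\cW_M=\frac1{(k!)^{n-1}}\res_{z=0}\frac{M(z,2z,\dots,kz;\theta)}{z^{(n-1)k+1}}\prod_{i=1}^ks_X\Big(\frac1{iz}\Big)\,dz.\]
Let $s_\nu(F)$ denote the Schur polynomial in the Chern roots of $F$, so that $s_{(1^i)}(F)=c_i(F)$. Our main result is the following.

\begin{theorem}\label{main}
Let $n,k,r\ge1$, and let $M$ be a Chern monomial of degree $n+(n-1)k$, or more generally a nonnegative combination of Schur classes of this degree. Expand
\[\cR_M=\sum a_{\nu\kappa}\,s_\nu(F)s_\kappa(T_X^*),\qquad \cW_M=\sum w_{\nu\kappa}\,s_\nu(F)s_\kappa(T_X^*),\]
where $|\nu|+|\kappa|=n$ and $\nu$ has at most $r$ parts. Then
\[0\le\vartheta(n,k)\,w_{\nu\kappa}\le a_{\nu\kappa}\le w_{\nu\kappa}\]
for all $\nu,\kappa$, where, with an absolute constant $C$,
\[\vartheta(n,k)=\max\Big\{\prod_{j=1}^k\frac{j!}{j^j},\ \exp\big(-Ck\sqrt{n\log(n+1)}\big)\Big\}.\]
\end{theorem}

Some comments on the statement:
\begin{itemize}
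\item There is no hypothesis on $X$ or $F$, and no relation between $n$ and $k$ is assumed. The theorem determines exactly which Chern numbers $s_\nu(F)s_\kappa(T_X^*)$ occur in a tautological integral.
\item If $F$ and $T_X^*$ are nef, these Chern numbers are nonnegative \cite{fl}. Hence
\[\vartheta(n,k)\int_X\cW_M\le\int_{\CX}M\le\int_X\cW_M.\]
\item For fixed $k$ the error is bounded independently of the dimension, and for fixed $n$ it is at most exponential in $k$. As $n\to\infty$ its logarithm is $o(nk)$, uniformly in $k$. For comparison, the logarithms of the Segre numbers and degrees considered below have order $nk$ and $nk\log k$.
\item The upper bound is attained, and an exponential loss in the lower bound cannot be avoided. The best possible statement of this type would have $\vartheta=c^k$ with $c$ independent of $n$. We do not prove that, nor do we compute $Q_k$; see Remark \ref{sharp}.
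\end{itemize}

The theorem controls the growth of tautological integrals with the number of points.

\begin{corollary}\label{growth}
Let $n\ge2$.
\begin{enumerate}
\item Let $D_{n,k}$ be the Pl\"ucker degree of the curvilinear component of $\Hilb_0^{k+1}(\CC^n)$. The limit $\gamma_n=\lim_{k\to\infty}D_{n,k}^{1/k}/k^{n-1}$ exists, and
\[\log\gamma_n=n\log(e/2)+O(\sqrt{n\log n}).\]
\item For every line bundle $H$ on $X$ the Segre series
\[\sum_{k\ge1}u^k\int_{\CX}s_{(n+(n-1)k)}(H^{[k+1]})\]
has radius of convergence $R\ge e^{-n}/n$. If $H$ is ample and $T_X^*$ is nef, then $\log R=-n+O(\sqrt{n\log n})$.
\end{enumerate}
\end{corollary}

On surfaces, the integrals in question are accessible for all $k$ through the work of Haiman \cite{haiman} and Lehn \cite{lehn}. In higher dimension they are equivalent to the Thom polynomials of Morin singularities, studied by B\'erczi--Szenes \cite{bsz}, Feh\'er--Rim\'anyi \cite{fr} and Kazarian \cite{kaz}. In \cite{bgit}, $Q_k$ is replaced by a sum over the leaves of a blow-up tree, which has to be constructed for each $k$. Residue formulas for other cycles on Hilbert schemes are the subject of \cite{b12,bm}.

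The results closest to ours concern Schur expansions of Thom polynomials. Pragacz and Weber \cite{pw} proved that their coefficients are nonnegative. Pragacz \cite{pragacz} computed, for all $k$, the coefficients detected by maps of corank one, as numerical specialisations of Schur polynomials. Inequalities between coefficients in the Chern basis were conjectured in \cite{bggl}. We know of no earlier two-sided estimate covering all $n$ and $k$.

Our proof uses positivity in place of localisation. The upper bound comes from a weighted projective compactification of jets, of the kind introduced by Green and Griffiths \cite{gg}. The lower bound rests on two inequalities.
\begin{itemize}
\item The first removes one point. Multiplication in the local algebra, which also underlies Kazarian's model \cite{kaz}, gives effective divisors on the nested Hilbert scheme. Combined with the transition formula of Lascoux and Sch\"utzenberger, they allow us to trade the first row of a partition for a power of $c_1$.
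\item The second spends powers of $c_1$ to break a curvilinear scheme into two branches of half the length.
\end{itemize}
The first is efficient when $k$ is small compared to $\sqrt n$, and the second when $k$ is large. In \S\ref{sec:final} we alternate between them. All constants implied by $O(\cdot)$ are absolute.

\section{Punctual tautological integrals}

For $m,k\ge0$ let $C_k=C_k^m\subset\Hilb_0^{k+1}(\CC^{m+1})$ be the reduced closure of the curvilinear locus. Let $x,Y_1,\dots,Y_m$ be the coordinates on $\CC^{m+1}$, and let $\fm$ be the ideal they generate. A point $y$ of the affine space
\[U_k=(t\CC[t]/t^{k+1})^m\]
determines the ideal $J=\{f:f(t,y(t))\equiv0 \bmod t^{k+1}\}$. This identifies $U_k$ with a dense open subset of $C_k$, so $\dim C_k=mk$.

Let $\cE_k$ be the globally generated bundle on $C_k$ with fibres $\fm/J$, and let $z_1,\dots,z_k$ be its Chern roots. For a symmetric polynomial $P(z_1,\dots,z_k)$ put
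\[I_k^m(P)=\int_{C_k^m}P(\cE_k),\qquad W_k^m(P)=\frac{P(1,2,\dots,k)}{(k!)^m}.\]
We call $P$ \emph{positive} if it is a nonnegative combination of Schur polynomials of a single degree. Products of positive polynomials are positive. The elementary symmetric polynomials are denoted by $e_1,\dots,e_k$.

Most of the paper is devoted to the following punctual form of Theorem \ref{main}.

\begin{theorem}\label{local}
There is an absolute constant $C_0$ such that for $m,k\ge1$ and every nonzero positive $P$ of degree $mk$,
\[\max\Big\{\prod_{j=1}^k\frac{j!}{j^j},\ \exp\big(-C_0k\sqrt{m\log(m+1)}\big)\Big\}\le\frac{I_k^m(P)}{W_k^m(P)}\le1.\]
\end{theorem}

We first express $\cR_M$ through the numbers $I_k^m(P)$. This is the stabilisation property of Thom series \cite{fr}, and it is also implicit in Theorem \ref{old}. We include a proof to fix conventions.

\begin{lemma}\label{hyperplane}
Let $m\ge1$, and let a torus act diagonally on $\CC^{m+1}$, with weight $\tau$ on the function $Y_m$. Then in equivariant homology
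\[[C_k^{m-1}]=\prod_{i=1}^k(z_i-\tau)\cap[C_k^m].\]
In particular, $I_k^m(e_kP)=I_k^{m-1}(P)$.
\end{lemma}

\begin{proof}
The function $Y_m$ is a section of $\cE_k$ of weight $\tau$, vanishing at the subschemes $\xi$ contained in $\{Y_m=0\}$. The projection to this hyperplane embeds such a $\xi$, and hence also all nearby subschemes. So $\xi$ is a limit of curvilinear subschemes of the hyperplane. The zero set is therefore $C_k^{m-1}$, of codimension $k$. On $U_k$ the section is $y\mapsto y_m$, so the multiplicity is one.
\end{proof}

For a symmetric Laurent polynomial $g$ of degree zero we may thus define $\phi_k(g)=I_k^m(e_k^mg)$, for any $m$ such that $e_k^mg$ is a polynomial. We set $\phi_k=0$ in the other degrees, and extend $\phi_k$ linearly over any further variables.

\begin{proposition}\label{global}
If $\tau_1,\dots,\tau_n$ are the Chern roots of $T_X^*$, then
\[\cR_M=\phi_k\big(M(\bz;\theta)\,e_k^{1-n}S\big),\qquad S=\prod_{i=1}^k\prod_{a=1}^n(1-\tau_a/z_i)^{-1},\]
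where $S$ is expanded in powers of the $\tau_a$.
\end{proposition}

\begin{proof}
The map $\CX\to X$ is a fibre bundle with fibre $C_k^{n-1}$. Together with $F^{[k+1]}$, it is associated to the bundle of $k$-jets of coordinate systems on $X$ and trivialisations of $F$. The structure group is an extension of $\mathrm{GL}_n\times\mathrm{GL}_r$ by a unipotent group, so topologically it reduces to $\mathrm{GL}_n\times\mathrm{GL}_r$. After this reduction $F^{[k+1]}=F\otimes(\cO\oplus\cE_k)$. It therefore suffices to show that
\[\int_{C_k^{n-1}}f=\phi_k(fe_k^{1-n}S)\]
for symmetric polynomials $f$, where the integral is equivariant and the coordinates on $\CC^n$ have weights $\tau_a$.

Fix $d$ and $N\ge n+d$, and add $N$ coordinates of weight zero. Let $g$ be the truncation of $fe_k^{N-n}S$ at degree $d$ in $\tau$. It is a polynomial. Modulo terms of degree greater than $d$ in $\tau$, Lemma \ref{hyperplane} gives
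\[\int_{C_k^{n-1}}f=\int_{C_k^{n+N-1}}fe_k^N\equiv\int_{C_k^{n+N-1}}g\prod_{i,a}(z_i-\tau_a)=\int_{C_k^{N-1}}g.\]
In the last integral the torus acts trivially, so it equals $\phi_k(ge_k^{1-N})$. Now let $d\to\infty$.
\end{proof}

\section{Degenerations of the test curve model}

We use positivity in the following form. Let $Z$ be a complete variety with surjections of bundles
\[V\otimes\cO_Z\to\mathcal G_k\to\dots\to\mathcal G_1\to\mathcal G_0=0,\qquad\operatorname{rk}\mathcal G_i=i,\]
and put $z_i=c_1(\ker(\mathcal G_i\to\mathcal G_{i-1}))$. Schubert polynomials in $z_1,\dots,z_k$ are pull-backs of Schubert classes \cite{fulton}. By Kleiman's transversality theorem \cite{kleiman}, any product of them has nonnegative integral on every effective cycle. In the same way, a positive polynomial in the Chern roots of a globally generated bundle has nonnegative integral on every effective cycle.

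\begin{definition}
A \emph{system} on an affine space $U$ is a morphism $\Phi:U\to\operatorname{Hom}(V,E)$ whose values are surjective, where $V$ and $E$ are finite-dimensional vector spaces. It defines a map from $U$ to the Grassmannian $\mathrm{Gr}$ of quotients of $V$ of dimension $\dim E$. For $P$ of degree $\dim U$, let $\int_\Phi P$ be the integral of $P$, evaluated on the universal quotient, over the closure of the graph in $\overline U\times\mathrm{Gr}$.
\end{definition}

This number does not depend on the compactification $\overline U$. It depends only on the vector space of maps $U\to E$ given by the elements of $V$, which we call the \emph{sections} of $\Phi$.

\begin{lemma}\label{semicont}
Let $P$ be positive, of the appropriate degree.
\begin{enumerate}
\item If $\Phi_s$ is an algebraic family of systems on $U$ parametrised by a smooth pointed curve $(B,0)$, then $\int_{\Phi_0}P\le\int_{\Phi_s}P$ for general $s$.
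\item If a nonzero maximal minor of $\Phi$ vanishes on a hyperplane $U'\subset U$, then $\int_{\Phi|U'}P\le\int_\Phi e_1P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure of the total graph in $B\times\overline U\times\mathrm{Gr}$ is flat over $B$, so $P$ has the same integral on all fibres. The cycle of a general fibre is the graph closure of $\Phi_s$. The cycle of the special fibre is the graph closure of $\Phi_0$ plus an effective cycle.

(2) The minor extends to a section of the Pl\"ucker line bundle on the graph closure. Its divisor is the graph closure of $\Phi|U'$ plus an effective cycle.
\end{proof}

Let $A=\CC\oplus\fn$ be a local algebra of dimension $k+1$. Define a system $\Phi_A$ on $U=\fn^{\oplus m}$, with $E=\fn$, whose sections are spanned by
\[y\mapsto g\quad(g\in\fn),\qquad y\mapsto g\,y^\alpha\quad(g\in A,\ 1\le|\alpha|\le k).\]
For $A=\CC[t]/t^{k+1}$ we denote it by $\Phi^{(k)}$. Its sections are the maps $y\mapsto f(t,y(t))$ with $f\in\fm$. Thus $\Phi^{(k)}$ is the test curve model of \cite{bsz,b} on the chart $U_k$, and
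\[\int_{\Phi^{(k)}}P=I_k^m(P).\]

\begin{proposition}\label{upper}
If $P$ is positive of degree $mk$, then $I_k^m(P)\le W_k^m(P)$.
\end{proposition}

\begin{proof}
Let $b_0$ and $b_{ji}$, for $1\le j\le m$ and $1\le i\le k$, be homogeneous coordinates on $\PP^{mk}$. The substitution $y_j=\sum_ib_{ji}^it^i$ is a finite map of degree $(k!)^m$ from the chart $b_0=1$ to $U_k$. Let $\Psi$ be the pull-back of $\Phi^{(k)}$.

For $f\in\fm$, the coefficient of $t^l$ in $f(b_0t,y_1,\dots,y_m)$ is a form of degree $l$ in the $b$'s. So the sections of $\Psi$ extend to sections of $\mathcal G=\bigoplus_{l=1}^k\cO(l)$. Form a system $\Psi_s$ by adjoining the sections $sg$, where $g$ runs over a basis of $H^0(\PP^{mk},\mathcal G)$. For $s\ne0$ the associated map extends to $\PP^{mk}$ and pulls the universal quotient back to $\mathcal G$. By Lemma \ref{semicont}(1),
\[(k!)^mI_k^m(P)=\int_{\Psi_0}P\le\int_{\PP^{mk}}P(\mathcal G)=P(1,\dots,k).\qedhere\]
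\end{proof}

\section{Nested Hilbert schemes and the removal of a point}

From now on $m\ge1$. Put
\[\sigma_k=\frac{z_1+\dots+z_k}{1+\dots+k},\]
so that $W_k^m(\sigma_kP)=W_k^m(P)$. For an integer $q\ge0$ and a partition $\nu=(\nu_1,\dots,\nu_k)$ with $q+|\nu|=mk$, let
\[\rho_k(q,\nu)=\frac{I_k^m(\sigma_k^qs_\nu)}{W_k^m(s_\nu)}.\]
For $k\ge2$ write $\bar\nu=(\nu_2,\dots,\nu_k)$ and
\[\omega_k(\nu)=\frac{s_\nu(1,\dots,k)}{k^{\nu_1}s_{\bar\nu}(1,\dots,k-1)}.\]

\subsection{Removing the first row}
Call a polynomial \emph{Schubert positive} if it is a nonnegative combination of Schubert polynomials. Schur polynomials are examples.

\begin{lemma}\label{transition}
Let $f(z_1,\dots,z_k)$ be Schubert positive, and write $f=z_kf'+f''$ with $f''$ independent of $z_k$. Then $f'$ is Schubert positive.
\end{lemma}

\begin{proof}
We may assume that $f=\mathfrak S_w$ and that it involves $z_k$, so the last descent of $w$ is $k$. The transition formula \cite{ls}, \cite[(4.16)]{macdonald} states that
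\[\mathfrak S_w=z_k\mathfrak S_v+\sum_{w'}\mathfrak S_{w'}\]
for a permutation $v$ and a finite set of permutations $w'$. Schubert polynomials have nonnegative integer coefficients. Hence all terms involve only $z_1,\dots,z_k$, and each $\mathfrak S_{w'}$ has a smaller sum of coefficients than $\mathfrak S_w$. Induction on this sum finishes the proof.
\end{proof}

\begin{proposition}\label{peel}
If $k\ge2$ and $\nu_1\ge m$, then
\[I_k^m(\sigma_k^qs_\nu)\ge k^{\nu_1-m}I_{k-1}^m(\sigma_{k-1}^{q+\nu_1-m}s_{\bar\nu}).\]
Equivalently, $\rho_k(q,\nu)\ge\rho_{k-1}(q+\nu_1-m,\bar\nu)/\omega_k(\nu)$.
\end{proposition}

\begin{proof}
A curvilinear ideal $J_k$ determines the ideals $J_l=J_k+\fm^{l+1}$. Let $\widehat C_k$ be the closure of $U_k$ in $C_1\times\dots\times C_k$. It is birational to $C_k$, and its points are chains $\fm=J_0\supset J_1\supset\dots\supset J_k$. It carries surjections $\cE_l\to\cE_{l-1}$ with kernels $\cL_l=J_{l-1}/J_l$. We take $z_l=c_1(\cL_l)$.

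The inclusions $J_iJ_j\subset J_{i+j+1}$, for $i+j<k$, hold on $U_k$ and are closed conditions. Multiplication therefore defines maps $\cL_a\otimes\cL_{k-a}\to\cL_k$ for $0<a<k$, which are isomorphisms over $U_k$. So each $z_k-z_a-z_{k-a}$ is the class of an effective Cartier divisor. Averaging over $a$ shows that
\begin{equation}\label{effective}
z_k-k\sigma_{k-1}=\binom{k+1}2(\sigma_k-\sigma_{k-1})
\end{equation}
is the class of an effective $\mathbb Q$-divisor.

Put $f_0=s_\nu$, and define $f_{i+1}$ by $f_i=z_kf_{i+1}+g_i$ with $g_i$ independent of $z_k$. All $f_i$ are Schubert positive by Lemma \ref{transition}, and so are $\sigma_k$ and $\sigma_{k-1}$. Using \eqref{effective} to replace the factors $\sigma_k$ one at a time, we get
\[\int_{\widehat C_k}\sigma_k^qf_0\ge\int_{\widehat C_k}\sigma_{k-1}^qf_0.\]
The class $\sigma_{k-1}^{q+i}g_i$ is pulled back from $\widehat C_{k-1}$, which has smaller dimension, so its integral vanishes. Using \eqref{effective} again,
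\[\int_{\widehat C_k}\sigma_{k-1}^{q+i}f_i=\int_{\widehat C_k}\sigma_{k-1}^{q+i}z_kf_{i+1}\ge k\int_{\widehat C_k}\sigma_{k-1}^{q+i+1}f_{i+1}.\]
Apply this for $0\le i<\nu_1-m$. The polynomial $f_{\nu_1-m}$ is $z_k^ms_{\bar\nu}(z_1,\dots,z_{k-1})$ plus terms of lower degree in $z_k$.

A curvilinear ideal $J_{k-1}$ has $m+1$ minimal generators. The general fibre of $\widehat C_k\to\widehat C_{k-1}$ has dimension $m$, so it is the whole space $\PP^m$ of one-dimensional quotients of $J_{k-1}/\fm J_{k-1}$. On it $\cL_k=\cO(1)$. Hence $f_{\nu_1-m}$ pushes forward to $s_{\bar\nu}$, which proves the inequality.
\end{proof}

\subsection{Estimates for Schur polynomials}

\begin{lemma}\label{schur}
\begin{enumerate}
\item Let $P$ be positive of degree $d$ in $l$ variables. Let $x_1\le\dots\le x_l$ and $y_1\le\dots\le y_l$ be positive numbers with $y_1/x_1\ge\dots\ge y_l/x_l$. Then
\[P(y)\le P(x)\prod_i(y_i/x_i)^{d/l}.\]
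\item For every real $T\ge1$,
\[\omega_k(\nu)\le T^{\nu_1-|\nu|/k}\,(k^k/k!)^{1/T}\le T^{\nu_1-|\nu|/k}\,e^{k/T}.\]
\item If $k\ge2$ and $\nu_k=0$, then $s_\nu(1,\dots,k)\le k\,s_\nu(2,\dots,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $P\ne0$ and put $\mu_i=z_i\partial_iP/P$, so that $\sum\mu_i=d$. If $0<z_i\le z_j$, then $\mu_i\le\mu_j$. Indeed, pair the monomials of $P$ under the transposition $(i\,j)$ and use
\[(a-b)(z_j^az_i^b-z_j^bz_i^a)\ge0.\]
Along the path $z_i=x_i^{1-s}y_i^s$ the coordinates remain ordered. Chebyshev's sum inequality gives
\[\frac d{ds}\log P=\sum_i\mu_i\log\frac{y_i}{x_i}\le\frac dl\sum_i\log\frac{y_i}{x_i}.\]
Integrate over $0\le s\le1$.

(2) Let $x=(x_1,\dots,x_{k-1})$ with $0<x_i<z$. By the branching rule, $s_\nu(x,z)=\sum_\eta z^{|\nu|-|\eta|}s_\eta(x)$, summed over $\nu_i\ge\eta_i\ge\nu_{i+1}$. Each $\eta/\bar\nu$ is a horizontal strip, so Pieri's rule yields
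\begin{equation}\label{branch}
s_\nu(x,z)\le\sum_{j\ge0}z^{\nu_1-j}s_{\bar\nu}(x)s_{(j)}(x)=z^{\nu_1}s_{\bar\nu}(x)\prod_{i<k}(1-x_i/z)^{-1}.
\end{equation}
By (1), $s_\nu(1,\dots,k)\le T^{-|\nu|/k}s_\nu(1,\dots,k-1,kT)$. Apply \eqref{branch}, together with
\[1-\frac i{kT}\ge\Big(1-\frac ik\Big)^{1/T},\qquad\prod_{i<k}\Big(1-\frac ik\Big)^{-1}=\frac{k^k}{k!}\le e^{k-1}.\]

(3) Let $\nu^c=(\nu_1-\nu_k,\dots,\nu_1-\nu_1)$. Then $s_\nu(\bz)=e_k^{\nu_1}s_{\nu^c}(\bz^{-1})$, and the same identity in $k-1$ variables relates $\nu$ to $\overline{\nu^c}$. Apply \eqref{branch} to $\nu^c$ with $z=1$ and $x=(1/2,\dots,1/k)$, and use $\prod_{i=2}^k(1-1/i)^{-1}=k$.
\end{proof}

\begin{corollary}\label{short}
If $P$ is positive of degree $mk$, then
\[I_k^m(P)\ge W_k^m(P)\prod_{j=1}^k\frac{j!}{j^j}\ge e^{-k^2/2}\,W_k^m(P).\]
In particular, $I_k^m(s_\lambda)\ge1$ for every partition $\lambda$ of $mk$ with at most $k$ parts.
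\end{corollary}

\begin{proof}
For $k=1$ we have $C_1=\PP^m$ and $I_1^m(z_1^m)=1$. For $k\ge2$ it suffices to take $P=s_\lambda$, and then $\lambda_1\ge m$. Apply Proposition \ref{peel} with $q=0$, Lemma \ref{schur}(2) with $T=1$, and the induction hypothesis for the positive polynomial $\sigma_{k-1}^{\lambda_1-m}s_{\bar\lambda}$. The last statement holds because $I_k^m(s_\lambda)$ is an integer.
\end{proof}

\section{The splitting theorem}

\begin{theorem}\label{split}
Let $a,b\ge0$ and $k=a+b+1$. If $P$ is positive of degree $m(k-1)$, then
\[I_k^m(e_1^mP)\ge\int_{C_a\times C_b}P(\cE_a\oplus\cE_b\oplus\cO).\]
\end{theorem}

\begin{proof}
The algebra $A=\CC[u,v]/(uv,u^{a+1},v^{b+2})$ has dimension $k+1$. By Brian\c con's theorem \cite{briancon}, curvilinear subschemes are dense in $\Hilb_0^{k+1}(\CC^2)$. So $A$ is the special member of a flat family of local algebras over a smooth curve whose general member is $\CC[t]/t^{k+1}$. Trivialising the bundle of maximal ideals and using Lemma \ref{semicont}(1), we obtain
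\[I_k^m(e_1^mP)\ge\int_{\Phi_A}e_1^mP.\]

The maximal ideal of $A$ is $E'\oplus E''$, where
\[E'=\langle u,\dots,u^a\rangle,\qquad E''=\langle v,\dots,v^{b+1}\rangle.\]
Write $y_j=y_j'+y_j''$ accordingly. The coefficient of $v^{b+1}$ in $y_j$ is a maximal minor of $\Phi_A$: take the constant sections $u,\dots,u^a,v,\dots,v^b$ and the section $y_j$. Applying Lemma \ref{semicont}(2) once for each $j$ gives
\[\int_{\Phi_A}e_1^mP\ge\int_{\Phi_A|U'}P,\qquad U'=(E')^m\times\langle v,\dots,v^b\rangle^m\simeq U_a\times U_b.\]

Let $\Psi_s$ be the system on $U'$ with sections
\[u^i(y')^\alpha,\quad v^i(y'')^\alpha\quad(i\ge1,\ |\alpha|\ge0),\qquad (y')^\alpha+s^{|\alpha|}(y'')^\alpha\quad(|\alpha|\ge1).\]
Since $E'E''=0$, we have $\Psi_1=\Phi_A|U'$. For $s\ne0$ the sections of $\Psi_s$ are, up to scalars, the pull-backs of those of $\Psi_1$ under $y''\mapsto sy''$. Therefore $\int_{\Psi_1}P\ge\int_{\Psi_0}P$, again by Lemma \ref{semicont}(1).

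The system $\Psi_0$ is a direct sum. Its summand with values in $E'$ is $\Phi^{(a)}$. Division by $v$ identifies $E''$ with $\CC\oplus v\CC[v]/v^{b+1}$. This identifies the other summand with the direct sum of a constant system of rank one and $\Phi^{(b)}$. Hence $\int_{\Psi_0}P$ is the integral in the statement.
\end{proof}

Let $L(k,q)=L_m(k,q)$ be the least number $L\ge0$ such that
\[I_k^m(\sigma_k^qP)\ge e^{-L}W_k^m(P)\]
for all positive $P$ of degree $mk-q$. It is finite by Corollary \ref{short}, and it suffices to test Schur polynomials. It is nonincreasing in $q$, because $\sigma_kP$ is positive. It is nondecreasing in $m$, because
\begin{equation}\label{column}
I_k^{m+1}(e_kP)=I_k^m(P),\qquad W_k^{m+1}(e_kP)=W_k^m(P).
\end{equation}

\begin{proposition}\label{halve}
If $k\ge3$ and $q\ge2m$, then
\[L(k,q)\le2L\big(\lfloor(k-1)/2\rfloor,\ \lfloor q/2\rfloor-m\big)+O(m\log k).\]
\end{proposition}

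\begin{proof}
We prove that for $q\ge m$
\begin{align}
L(k,q)&\le L(k-1,q-m)+O(m\log k)&&(k\ge2),\label{even}\\
L(k,q)&\le2L\big(a,\lfloor(q-m)/2\rfloor\big)+O(m\log k)&&(k=2a+1\ge3).\label{odd}
\end{align}
The proposition follows from \eqref{odd} when $k$ is odd, and from \eqref{even} followed by \eqref{odd} when $k$ is even.

We have to bound $\rho_k(q,\nu)$ from below. By \eqref{column} we may delete the columns of height $k$ from $\nu$ and replace $m$ by $m-\nu_k$, which is still positive because $q>0$. By the monotonicity of $L$, this does not increase the right hand sides above. So assume $\nu_k=0$. Put $p=q-m$ and $d=|\nu|$, so that $p+d=m(k-1)$.

Theorem \ref{split} with $b=0$ gives
\[I_k^m(\sigma_k^qs_\nu)\ge\binom{k+1}2^{-m}\Big(\frac{k-1}{k+1}\Big)^pI_{k-1}^m(\sigma_{k-1}^ps_\nu),\]
and the middle factor is at least $e^{-2m}$. By Lemma \ref{schur}(3) and (1),
\[s_\nu(1,\dots,k)\le k\,s_\nu(2,\dots,k)\le k^{m+1}s_\nu(1,\dots,k-1).\]
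Thus $W_k^m(s_\nu)\le kW_{k-1}^m(s_\nu)$, and \eqref{even} follows.

Now let $k=2a+1$, and put $G=s_\nu(1,1,2,2,\dots,a,a)/(a!)^{2m}$. Since $\prod_{i=1}^a(\frac{2i+1}{2i})^2\le k$, the same lemma gives
\[s_\nu(1,\dots,k)\le k\,s_\nu(3,3,5,5,\dots,k,k)\le k^{m+1}s_\nu(2,2,4,4,\dots,2a,2a).\]
As $k!\ge4^a(a!)^2$ and $d=2am-p$, this implies
\begin{equation}\label{wside}
W_k^m(s_\nu)\le k^{m+1}\,2^{-p}\,G.
\end{equation}

Apply Theorem \ref{split} with $b=a$. Let $\bz',\bz''$ be the Chern roots on the two factors, and let $\sigma',\sigma''$ be the two copies of $\sigma_a$. The class $\sigma_k$ becomes $\frac a{2k}(\sigma'+\sigma'')$, and $(\frac a{2k})^p\ge4^{-p}e^{-m}$. Keeping only a middle term of the binomial expansion, we get
\begin{equation}\label{iside}
I_k^m(\sigma_k^qs_\nu)\ge\binom{k+1}2^{-m}\frac{e^{-m}\,2^{-p}}{p+1}\int_{C_a\times C_a}(\sigma')^{\lfloor p/2\rfloor}(\sigma'')^{\lceil p/2\rceil}s_\nu(\bz',\bz'').
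\end{equation}
The part of $s_\nu(\bz',\bz'')$ which contributes is its component of bidegree $(\lceil d/2\rceil,\lfloor d/2\rfloor)$. This component is a nonnegative combination of products $s_\alpha(\bz')s_\beta(\bz'')$.

At $\bz'=\bz''=(1,\dots,a)$ it is the largest of the $d+1$ bihomogeneous components. Indeed, decompose $S_\nu(\CC^2\otimes\CC^a)$ under $\mathrm{GL}_2\times\mathrm{GL}_a$. This writes $s_\nu(u\bz',v\bz')$ as a nonnegative combination of Schur polynomials in $(u,v)$, and their coefficient sequences are symmetric and unimodal.

Applying the definition of $L$ on each factor, we see that the integral in \eqref{iside} is at least
\[e^{-2L(a,\lfloor p/2\rfloor)}\,\frac G{d+1}.\]
Since $\log(p+1)$ and $\log(d+1)$ are $O(m\log k)$, comparison with \eqref{wside} proves \eqref{odd}.
\end{proof}

\section{Arbitrarily many points and the proof of Theorem \ref{main}}\label{sec:final}

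\subsection{The induction on the number of points}
Proposition \ref{halve} needs a supply of factors $\sigma_k$. The next lemma produces them by removing rows.

\begin{lemma}\label{supply}
Let $k\ge2$. Either $L(k,0)\le36m\log k$, or there are integers $k'$ and $q$ with $k/2\le k'<k$ and $q\ge6m$ such that
\[L(k,0)\le L(k',q)+2\min\{k,\sqrt{kq}\}+O(m\log k).\]
\end{lemma}

\begin{proof}
Choose $\lambda$ with $L(k,0)=-\log\rho_k(0,\lambda)$. Put $\varepsilon_i=\lambda_i-m$, so that $\sum\varepsilon_i=0$, and let $N$ be the sum of the positive $\varepsilon_i$.

Suppose $N<12m$. The Laurent polynomial $s_\lambda e_k^{-m}$ is the character of a subrepresentation of $(\CC^k)^{\otimes N}\otimes((\CC^k)^*)^{\otimes N}$. Hence
\[W_k^m(s_\lambda)\le\Big(\sum_{i\le k}i\Big)^N\Big(\sum_{i\le k}\frac1i\Big)^N\le k^{3N}.\]
Since $I_k^m(s_\lambda)\ge1$, the first alternative holds.

Suppose $N\ge12m$. Put $q_i=\varepsilon_1+\dots+\varepsilon_i$, and let $p$ be the first index with $q_p\ge6m$. The $\varepsilon_i$ are nonincreasing and at most $k-1$ of them are positive. Therefore $p\le k/2$ and $\varepsilon_1,\dots,\varepsilon_p\ge1$. Set $k'=k-p$ and $q=q_p$. Applying Proposition \ref{peel} $p$ times gives
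\[L(k,0)\le L(k',q)+\sum_{i=1}^p\log\omega_{k-i+1}(\lambda_i,\dots,\lambda_k).\]
By Lemma \ref{schur}(2), for every $T\ge1$ the $i$th term is at most
\[\Big(\varepsilon_i+\frac{q_{i-1}}{k-i+1}\Big)\log T+\frac kT.\]

For $i<p$ take $T=k$. Since $p-1\le q_{p-1}<6m$ and $\sum_{i<p}(k-i+1)^{-1}\le1$, these terms add up to at most $12m\log k+6m$.

The last term is at most $q\log T+k/T$. If $q\ge k$, take $T=1$ to bound it by $k$. Otherwise take $T=\sqrt{k/q}$ and use $\log T\le T$ to bound it by $2\sqrt{kq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Put
\[a_0=10\sqrt{m\log(m+1)},\qquad\ell(x)=\max_{1\le k\le x}L(k,0)/k.\]
By Proposition \ref{upper} and Corollary \ref{short}, it remains to prove that $\ell(x)=O(a_0)$ for all $x$. Note that $a_0>8$ and $m\log a_0/a_0=O(a_0)$. By Corollary \ref{short}, $\ell(2a_0)\le a_0$.

Let $k>2a_0$. In the first alternative of Lemma \ref{supply} we have $L(k,0)/k=O(a_0)$. In the second, let $j$ be the largest integer such that
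\[3m\cdot2^j\le q\qquad\text{and}\qquad a:=k/2^j\ge a_0.\]
Then $j\ge1$. Starting from $(k_0,q_0)=(k',q)$, define
\[k_{i+1}=\lfloor(k_i-1)/2\rfloor,\qquad q_{i+1}=\lfloor q_i/2\rfloor-m.\]
By induction on $i$,
\[k/2^{i+1}-2\le k_i\le k/2^i,\qquad q_i\ge q/2^i-3m.\]
So $k_i\ge3$ and $q_i\ge2m$ for $i<j$, and Proposition \ref{halve} can be applied $j$ times:
\begin{align*}
L(k',q)&\le2^jL(k_j,0)+O\Big(m\sum_{i<j}2^i\log(2^{j-i}a)\Big)\\
&\le k\,\ell(a)+O(m2^j\log a).
\end{align*}
The term $O(m\log k)$ in Lemma \ref{supply} is also $O(m2^j\log a)$. Hence
\begin{equation}\label{recursion}
\frac{L(k,0)}k\le\ell(a)+O\Big(\frac{m\log a}a\Big)+2\min\{1,\sqrt{q/k}\}.
\end{equation}
If $a<2a_0$, the right hand side is $O(a_0)$. Otherwise the maximality of $j$ forces $q<6m\cdot2^j$, that is, $q/k<6m/a$.

We have shown that there is an absolute constant $K\ge1$ with the following property. For every $k$, either $L(k,0)/k\le Ka_0$, or there is a real number $a$ with $a_0\le a\le k/2$ such that
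\[\frac{L(k,0)}k\le\ell(a)+\delta(a),\qquad\delta(a)=K\Big(\frac{m\log a}a+\sqrt{\frac ma}\Big).\]
The function $\delta$ is decreasing for $a\ge a_0$. Put
\[B_s=Ka_0+\sum_{i=0}^{s-2}\delta(2^ia_0).\]
We claim that $\ell(2^sa_0)\le B_s$ for all $s\ge1$. This holds for $s=1$. If $s\ge2$, $k\le2^sa_0$ and the second case occurs, then $2^ia_0\le a\le2^{i+1}a_0$ for some $0\le i\le s-2$. By induction,
\[\ell(a)+\delta(a)\le B_{i+1}+\delta(2^ia_0)=B_{i+2}\le B_s.\]
This proves the claim. Finally,
\[\sum_{i\ge0}\delta(2^ia_0)=O\Big(\frac{m\log a_0}{a_0}+\sqrt{\frac m{a_0}}\Big)=O(a_0).\qedhere\]
\end{proof}

\subsection{Global integrals and final remarks}

\begin{proof}[Proof of Theorem \ref{main}]
By Pieri's rule, Chern monomials are nonnegative combinations of Schur classes. Write
\[M(\bz;\theta)=\sum_\nu s_\nu(\theta)M_\nu(\bz).\]
Each $M_\nu$ is positive. Indeed, let $\mathcal Q$ and $\mathcal Q'$ be the universal quotients, of ranks $r$ and $k$, on two large Grassmannians. The Schur coefficients of $M_\nu$ are integrals of $M$, evaluated on the globally generated bundle $\mathcal Q\otimes(\cO\oplus\mathcal Q')$, over products of Schubert varieties.

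By the Cauchy identity, the series of Proposition \ref{global} is
\[S=\prod_is_X(1/z_i)=\sum_\kappa s_\kappa(T_X^*)\,s_\kappa(\bz^{-1}).\]
For $|\kappa|\le n$ the product $e_k^ns_\kappa(\bz^{-1})$ is a Schur polynomial or zero. So for $|\nu|+|\kappa|=n$ the polynomial
\[P_{\nu\kappa}=M_\nu(\bz)\,e_k^n\,s_\kappa(\bz^{-1})\]
is positive of degree $(2n-1)k$. Proposition \ref{global} gives $a_{\nu\kappa}=I_k^{2n-1}(P_{\nu\kappa})$, while the definition of $\cW_M$ gives
\begin{equation}\label{w}
w_{\nu\kappa}=\frac{M_\nu(1,\dots,k)\,s_\kappa(1,\frac12,\dots,\frac1k)}{(k!)^{n-1}}=W_k^{2n-1}(P_{\nu\kappa}).
\end{equation}
Theorem \ref{local} with $m=2n-1$ now gives the result, with $C=2C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
(1) Let $m=n-1$, so that $D_{n,k}=I_k^m(e_1^{mk})$. Theorem \ref{split} gives
\[D_{n,a+b+1}\ge\binom{m(a+b)}{ma}D_{n,a}D_{n,b}.\]
Hence the numbers $v_{k+1}=\log(D_{n,k}/(mk)!)$ satisfy
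\[v_{i+j}\ge v_i+v_j-g(i+j),\qquad g(l)=m\log(ml).\]
By Hammersley's theorem \cite{hammersley}, such an inequality with $g$ nondecreasing and $\sum g(l)/l^2<\infty$ implies that $v_l/l$ has a limit in $(-\infty,\infty]$. By Stirling's formula $\gamma_n$ exists, and $W_k^m(e_1^{mk})^{1/k}/k^m\to(e/2)^m$. Theorem \ref{local} shows that $\gamma_n$ is finite and gives the estimate.

(2) Put $d=n+(n-1)k$. For the top Segre class of a line bundle we have $M_{(p)}=\binom{d+k}ps_{(d-p)}$. Moreover,
\[k^j\le s_{(j)}(1,\dots,k)\le\binom{j+k-1}{k-1}k^j.\]
For fixed $n$, formula \eqref{w} and Stirling's formula therefore give
\[\limsup_{k\to\infty}w_{(p)\kappa}^{1/k}\le\frac{e^{n-1}n^n}{(n-1)^{n-1}}\le ne^n,\qquad\liminf_{k\to\infty}w_{(n)\emptyset}^{1/k}\ge e^{n-1}.\]
The first inequality and Theorem \ref{main} show that $R\ge e^{-n}/n$. If $H$ is ample and $T_X^*$ is nef, all the Chern numbers involved are nonnegative and $\int_Xc_1(H)^n>0$. The second inequality and Theorem \ref{main} then give $\log R\le-n+O(\sqrt{n\log n})$.
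\end{proof}

\begin{remark}\label{sharp}
By Lemma \ref{hyperplane}, $I_k^m(e_k^m)=W_k^m(e_k^m)=1$, so the upper bound is attained for all $m$ and $k$.

For $k=2$, Theorem \ref{old} with $Q_2=1$ gives $I_2^m(s_{(m+j,m-j)})=2^j$, while $W_2^m(s_{(m+j,m-j)})=2^{j+1}-2^{-j}$. So the constant $1/2$ in Corollary \ref{short} is optimal in this case.

For $m=1$ the Hilbert polynomial of $C_k$ is given by the Fuss--Catalan numbers \cite{gh,haiman}, and its leading term gives $I_k^1(e_1^k)=(k+1)^{k-1}$. Hence for every $m\ge1$ the monomial $P=e_1^ke_k^{m-1}$ satisfies
\[\frac{I_k^m(P)}{W_k^m(P)}=\frac{2^k\,k!}{(k+1)k^k}=(2/e)^{k+o(k)}.\]
Thus for each fixed $m$ the exponent in Theorem \ref{local} has the correct order in $k$. We expect that the factor $\sqrt{m\log(m+1)}$ can be removed. In our proof it comes from balancing the loss $e^{O(a^2)}$ on a branch of length $a$ against the cost $a^{O(m)}$ of splitting that branch off.
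\end{remark}

\end{document}
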